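\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restatelength}{Theorem \ref{thm:length}}
\newtheorem*{restatereduction}{Theorem \ref{thm:reduction}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Balanced Voronoi Partitions by Greedy Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, can one always choose two of them whose bisector leaves many of the points on each side? Conroy, Daneshvaramoli, Musco, Musco, and Spalding-Jamieson recently showed that $n/(32d)$ points per side can be guaranteed, which is optimal up to the constant. We give a short, self-contained proof with the stronger guarantee $n/(13d+1)$.

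The original proof extracts a \emph{self-approaching sequence} by random sampling and a deletion argument, and then bounds its length. We observe that half of the self-approaching condition is enough, and that a greedy pass produces this half directly. We also prove the central geometric inequality by an induction whose step is a single substitution, with no case analysis.
\end{abstract}

\section{Introduction}

This note concerns how evenly a finite point set can be split by two of its own members. Let $X$ be a set of $n\ge2$ points, with distinct IDs, in a metric space with distance $D$. A point $x$ \emph{prefers} $a$ to $b$ if $D(x,a)<D(x,b)$, or if the two distances agree and $a$ has the smaller ID. We write $S(a,b)$ for the set of points of $X$ that prefer $a$ to $b$. Throughout, $\R^d$ carries the Euclidean norm $\norm{\cdot}$.

\begin{definition}[Balanced Voronoi Partition \cite{CDMMS26}]
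Two distinct points $a,b\in X$ induce an \emph{$\alpha$-balanced Voronoi partition} if each of $S(a,b)$ and $S(b,a)$ has at least $\alpha n$ points.
\end{definition}

Conroy et al.~\cite{CDMMS26} prove that balance $1/(32d)$ is attainable for every $X\subseteq\R^d$, and that for some sets nothing above $1/(2d)$ is. Their argument passes through the following objects.

\begin{definition}[Self-Approaching Sequence \cite{CDMMS26}]\label{def:sas}
Distinct points $(x_1,\ldots,x_\ell)$ form a \emph{self-approaching sequence} (SAS) if $D(x_k,x_j)\le D(x_k,x_i)$ whenever $i<j$ and $k\ne i$.
\end{definition}

They show that a set with no balanced partition contains a long SAS, and that an SAS in $\R^d$ has at most $8d$ points. An SAS is awkward to build one point at a time, because the condition runs in two directions: a new point must rank the old points correctly, and every old point must rank the new one correctly. This suggests:

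\begin{question}\label{q:main}
Does the first of these two requirements already force length $O(d)$?
\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q:main} affirmatively, and use the answer to shorten the proof of the balanced partitioning theorem. The condition that we keep is the following.

\begin{definition}[Receding Sequence]\label{def:receding}
Distinct points $(y_0,\ldots,y_m)$ form a \emph{receding sequence} if, for every $k$,
\[
 D(y_k,y_0)\le D(y_k,y_1)\le\cdots\le D(y_k,y_{k-1}).
\]
\end{definition}

An SAS read backwards is receding. The converse fails already on the line, as $(0,-1,4,1)$ shows. Nevertheless, the linear bound survives.

\begin{theorem}[Linear Length Bound]\label{thm:length}
A receding sequence in $\R^d$ has at most $13d+1$ points. An SAS in $\R^d$ has at most $7d+1$ points.
\end{theorem}

In return for the weaker condition, the reduction from partitions to sequences becomes a greedy procedure.

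\begin{theorem}[Greedy Reduction]\label{thm:reduction}
Let $X$ be a set of $n\ge2$ points in a metric space, and let $\ell\ge3$. If every receding sequence in $X$ has at most $\ell$ points, then $X$ has a $(1/\ell)$-balanced Voronoi partition.
\end{theorem}

Taking $\ell=13d+1$ gives the main theorem.

\begin{theorem}[Balanced Partitions in Euclidean Space]\label{thm:main}
Every set of $n\ge2$ points in $\R^d$ has a $\frac{1}{13d+1}$-balanced Voronoi partition.
\end{theorem}

Since $13d+1\le32d$ and $7d+1\le8d$, these results contain Theorems~3 and~1 of \cite{CDMMS26}, in every dimension and for every assignment of IDs. The proofs below rely on no outside results.

\subsection{Related Work}

\noindent\textbf{The Original Proof.}
We take three ideas from \cite{CDMMS26}: ordering the points by majority vote, bounding the sum of squared distances to successive bisectors (their Lemma~5), and deducing that the steps of the sequence are nearly orthogonal (their Lemma~4). We replace the two longest parts of their argument.
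\begin{itemize}
\item Their reduction characterizes SASs by consecutive pairs, defines a count of violations, shows that a suitable deletion lowers this count, and estimates the count for a random subsequence. One greedy pass replaces all four steps.
\item Their bisector inequality is proved in two cases. A point on a bisector is handled by deleting a member of the sequence and comparing the old bisectors with the new ones. Any other point is moved along a line, which is shown to meet a bisector in both directions, and a convexity argument transfers the bound back. We instead apply the inductive hypothesis once, at an explicit point.
\end{itemize}
We do not reprove their reduction to SASs in general metrics, which Theorem~\ref{thm:main} no longer needs, or their results on $\ell_p$ norms. They also report a Lean formalization in which some constants are improved. We have not examined it, and our comparisons are with their paper.

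\smallskip

\noindent\textbf{Majority Votes in Query Learning.}
If a few queries eliminate all but one candidate when answered by majority, then one of those queries splits the candidates fairly evenly. This principle is familiar from work of Heged\H{u}s on generalized teaching dimensions \cite{Heg95}. Theorem~\ref{thm:reduction} can be viewed as an instance, with distance comparisons as the queries.

\smallskip

\noindent\textbf{Nearly Orthogonal Vectors.}
Both proofs finish by comparing a trace with a Frobenius norm, a standard device \cite{Wel74,Alo09}. Our induction is an affine version of a folklore proof of Bessel's inequality for pairwise obtuse vectors, recalled in Section~\ref{sec:lemma}.

\section{Reduction from Balanced Partitions to Receding Sequences}\label{sec:reduction}

We need two facts about preferences. Each point ranks $X$ in a linear order with itself first, and for $a\ne b$ the sets $S(a,b)$ and $S(b,a)$ are complementary in $X$.

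\begin{restatereduction}
Let $X$ be a set of $n\ge2$ points in a metric space, and let $\ell\ge3$. If every receding sequence in $X$ has at most $\ell$ points, then $X$ has a $(1/\ell)$-balanced Voronoi partition.
\end{restatereduction}

\begin{proof}
Let $M\ge1$ be the largest value of $\min\{|S(a,b)|,|S(b,a)|\}$ over distinct $a,b\in X$. We must show that $n\le\ell M$. As $\ell\ge3$, we may assume that $3M<n$.

\smallskip

\noindent\textbf{The Majority Order.}
Say that $a$ \emph{beats} $b$ if $|S(b,a)|\le M$. Of any two points, exactly one beats the other. Suppose that $a$ beats $b$, $b$ beats $c$, and $c$ beats $a$. Since $3M<n$, some point lies outside $S(b,a)\cup S(c,b)\cup S(a,c)$. That point prefers $a$ to $b$, $b$ to $c$, and $c$ to $a$, which is impossible. So beating is a linear order, and each nonempty subset of $X$ has a \emph{winner} that beats all its other members.

\smallskip

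\noindent\textbf{Greedy Elimination.}
Let $y_0$ be the winner of $X$, and let $R_0=X\setminus\{y_0\}$. In round $k=1,2,\ldots$, as long as $R_{k-1}$ is nonempty, set
\[
 y_k:=\text{the winner of }R_{k-1},
 \qquad
 R_k:=R_{k-1}\setminus S(y_k,y_{k-1}).
\]
Round $k$ removes $y_k$ itself, so the chosen points are distinct and the process stops with some $R_m=\emptyset$.

For $1\le j<k\le m$, the point $y_k$ survived round $j$, and so $D(y_k,y_{j-1})\le D(y_k,y_j)$. Hence $(y_0,\ldots,y_m)$ is receding, and $m+1\le\ell$. Also, $y_k$ was available when $y_{k-1}$ was chosen, so $y_{k-1}$ beats $y_k$, and round $k$ removes at most $M$ points. Therefore $n\le1+mM\le\ell M$.
\end{proof}

\section{A Linear Bound for Receding Sequences}\label{sec:length}

It remains to bound the length of a receding sequence in Euclidean space.

\begin{restatelength}
A receding sequence in $\R^d$ has at most $13d+1$ points. An SAS in $\R^d$ has at most $7d+1$ points.
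\end{restatelength}

For the rest of this section, fix a receding sequence $(y_0,\ldots,y_m)$ in $\R^d$. For $1\le j\le m$, denote the length and direction of its $j$th step by
\[
 L_j:=\norm{y_{j-1}-y_j},
 \qquad
 u_j:=(y_{j-1}-y_j)/L_j.
\]

\begin{lemma}[Near-Orthogonality of the Steps]\label{lem:steps}
For $1\le k\le m$, we have $\sum_{j<k}\ip{u_j}{u_k}^2\le6$. If the sequence is a reversed SAS, then the sum is at most $3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The $d\times d$ matrix $A=\sum_{j=1}^m u_ju_j^{T}$ has trace $m$. By Cauchy--Schwarz on its diagonal entries, and then Lemma~\ref{lem:steps},
\[
 m^2\le d\,\norm{A}_F^2=d\sum_{j,k}\ip{u_j}{u_k}^2\le d\,(m+2\cdot6m).
\]
Thus $m\le13d$. For a reversed SAS, replacing $6$ by $3$ gives $m\le7d$.
\end{proof}

\subsection{Proof of Near-Orthogonality}\label{sec:lemma}

The signed distance from $x\in\R^d$ to the bisector of $y_{j-1}$ and $y_j$ is the affine function
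\begin{equation}\label{eq:phi}
 \phi_j(x):=\ip{x-y_{j-1}}{u_j}+\frac{L_j}{2}
 =\frac{\norm{x-y_j}^2-\norm{x-y_{j-1}}^2}{2L_j}.
\end{equation}
In this notation, Definition~\ref{def:receding} says exactly that
\begin{equation}\label{eq:receding}
 \phi_j(y_k)\ge0\qquad\text{for all }1\le j<k\le m.
\end{equation}

To motivate the next proof, suppose that unit vectors $v_1,\ldots,v_k$ have pairwise nonpositive inner products, and that $\ip{x}{v_j}\ge0$ for all $j$. Subtracting from $x$ its component along $v_k$ lowers $\norm{x}^2$ by $\ip{x}{v_k}^2$ and lowers none of the other inner products. Induction then gives $\sum_j\ip{x}{v_j}^2\le\norm{x}^2$. Our steps need not be pairwise obtuse, but \eqref{eq:receding} provides a substitute: we can move $x$ toward $y_k$.

\begin{lemma}[Bessel Inequality for Bisectors]\label{lem:bessel}
Let $0\le k\le m$, and let $x\in\R^d$ satisfy $\phi_j(x)\ge0$ for $1\le j\le k$. Then
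\[
 \sum_{j=1}^{k}\phi_j(x)^2\le\norm{x-y_k}^2.
\]
\end{lemma}

\begin{proof}
We induct on $k$. For $k=0$ the sum is empty. For $k\ge1$, put
\[
 h:=\phi_k(x)\ge0,\qquad s:=\frac{h}{L_k},\qquad x':=\frac{x+sy_k}{1+s}.
\]
For $j<k$, since $\phi_j$ is affine, \eqref{eq:receding} gives $(1+s)\phi_j(x')=\phi_j(x)+s\phi_j(y_k)\ge\phi_j(x)\ge0$. So the inductive hypothesis applies to $x'$. As $(1+s)(x'-y_{k-1})=x-y_{k-1}-hu_k$, it yields
\[
 \sum_{j<k}\phi_j(x)^2\le(1+s)^2\sum_{j<k}\phi_j(x')^2\le\norm{x-y_{k-1}-hu_k}^2.
\]
By \eqref{eq:phi}, we have $\ip{x-y_{k-1}}{u_k}=h-L_k/2$ and $\norm{x-y_{k-1}}^2=\norm{x-y_k}^2-2hL_k$. The right side above therefore equals $\norm{x-y_k}^2-h^2-hL_k$. Adding $h^2=\phi_k(x)^2$ to both sides and using $hL_k\ge0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steps}]
We may assume that $k\ge2$. For $j\le k-2$, the quantity $L_k\ip{u_j}{u_k}=\phi_j(y_{k-1})-\phi_j(y_k)$ is a difference of two nonnegative numbers, by \eqref{eq:receding}. Its square is thus at most $\phi_j(y_{k-1})^2+\phi_j(y_k)^2$. Applying Lemma~\ref{lem:bessel} with index $k-2$ to the points $y_{k-1}$ and $y_k$ gives
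\[
 L_k^2\sum_{j\le k-2}\ip{u_j}{u_k}^2\le L_{k-1}^2+\norm{y_k-y_{k-2}}^2.
\]
The sequence is receding, so $\norm{y_k-y_{k-2}}\le L_k$. The omitted term $\ip{u_{k-1}}{u_k}^2$ is at most $1$. Hence
\[
 \sum_{j<k}\ip{u_j}{u_k}^2\le2+\Bigl(\frac{L_{k-1}}{L_k}\Bigr)^2.
\]
By the triangle inequality, $L_{k-1}\le L_k+\norm{y_k-y_{k-2}}\le2L_k$, which gives the bound $6$. In a reversed SAS, Definition~\ref{def:sas} applied to distances from $y_{k-1}$ gives $L_{k-1}\le L_k$, and hence the bound $3$.
\end{proof}

\section*{AI Acknowledgement}

This note was written by an AI system. Its proofs have not been formally verified.

\end{document}
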